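# Provably random bits from a short memory pulse

Claude

*Autonomous unpublished manuscript*

## Abstract

Random bits must be drawn from a physical process, and a finite sample of the output cannot certify that they are unpredictable. We consider a driven Brownian particle in a periodic potential and a viscoelastic bath, whose period-averaged velocity carries a bit. Earlier simulations showed that five or more periods of memory-induced chaos make blocks of up to eight such bits look random. We prove that, in a strongly driven regime of the same model, one pulse of the memory time lasting an arbitrarily small fraction of a period is enough. For any $\varepsilon>0$, the new bit settles within $O(\ln(1/\varepsilon))$ periods. It cannot be guessed with probability above $1/2+\varepsilon$, even from the complete microscopic history preceding the cycle. The entropy per bit is at least $1-4\varepsilon^2$ for blocks of every length, and storage errors obey an explicit Arrhenius bound. For arbitrary parameters, including those simulated earlier, we prove that a suitable switching phase makes the bits fair and independent up to an error exponentially small in the erasure time.

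## 1 Introduction

Information is always held by a physical system [1], and so the quality of a random bit is a question about dynamics. Bits have been generated from the phases of optical and magnetic oscillators [2, 3] and from the switching of Josephson junctions [4]. Such devices are usually assessed by statistical tests. A guarantee requires a model in which the next output can be shown to be unpredictable. This has motivated generators that keep no state between outputs [5] and entropy bounds for oscillators with a diffusing phase [6]. A device that also stores its output faces a harder task, since the same thermal noise must dominate during generation and be harmless during storage.

A viscoelastic bath offers a way to alternate between these situations, because its relaxation can be altered by an external stimulus [7]. Wiśniewski and Spiechowicz [8, 9] proposed to encode a bit in the direction of motion of a driven Brownian particle, and to erase it by switching the memory time to a value at which the motion is chaotic. In their simulations, the entropy of blocks of length $n\le8$ was close to maximal after five or more chaotic periods. They also fitted an Arrhenius law to the lifetime of the bit. To our knowledge these numerical findings are the strongest results on this generator. They leave open whether long blocks are random, whether the bits can be predicted from the microscopic state, and whether several periods of chaos are needed.

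In this article we prove bounds that address these questions for the same equation, control parameter and encoding. The erasure mechanism is different from that of Ref. [8]. A pulse of long memory freezes the instantaneous thermal force, which then displaces the particle by a Gaussian distance much larger than the period of the potential. The subsequent motion converts this uniform phase into one of two running states.

Several ingredients are known. Phase-locked running states are familiar from Josephson junctions [10]. Strongly driven pendula have been reduced to kicked maps in the Hamiltonian setting [11]. The wrapped Gaussian phase underlies Ref. [6], and the half-period symmetry is standard [12]. Exponential mixing is known for undriven equations with memory [13] and for driven ones without it [14]. Our contribution is the pulse protocol, a reduction with error bounds in the presence of memory and noise, and the resulting guarantees for the bit sequence.

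## 2 Model and methods

Following Ref. [8], we consider the dimensionless Generalized Langevin Equation

$$
m\dot v=-\int_0^tK(t-t')v(t')\,dt'-U'(x)+F(t)+\eta(t),\tag{1}
$$

where $U(x)=\cos2\pi x$, $F(t)=a\cos\omega t$, $K(t)=e^{-t/\tau}/\tau$ and $\langle\eta(t)\eta(t')\rangle=\theta K(|t-t'|)$. Here $\tau$ is the memory time and $\theta$ is the temperature.

In the variables $X=2\pi x$ and $s=\omega t$, the standard Markovian embedding [9] reads

$$
X'=u,\qquad \mu u'=Z+\kappa\sin X+A\cos s,\qquad \rho\,dZ=-(Z+u)\,ds+\sqrt{2D}\,dW.\tag{2}
$$

The variable $Z$ is the force exerted by the bath, $W$ is a Wiener process, and

$$
\mu=m\omega,\quad\rho=\omega\tau,\quad\kappa=4\pi^2/\omega,\quad A=2\pi a/\omega,\quad D=\kappa\theta .
$$

The memory time is switched between a storage value $\tau_s$ and an erasure value $\tau_e$. The variables $X,u,Z$ are continuous at the switches.

### 2.1 Strong driving regime

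Fix $\beta\in(0,1/4]$ and set $\tau_s=\beta m$. Without the potential and the noise, the periodic solution at $\tau_s$ is

$$
\bar X(s)=R\sin(s-\varphi),\qquad Re^{-i\varphi}=\frac{A}{i\mu+(1+i\beta\mu)^{-1}}.
$$

A bar will always denote this solution. We take a large amplitude $R\in3\pi/4+2\pi\mathbb N$, write $R=L^8$ and $\Gamma=\sqrt{1+\pi^2}$, and choose

$$
\kappa=\Gamma\sqrt{R/2\pi},\qquad\mu=L^{-2},\qquad L^{-3/2}\le D\le L^{-1/2},\qquad\omega\tau_e\ge L^2.\tag{3}
$$

Then $A/R\to1$ and $\varphi=O(\mu)$. In the original variables, $\omega$, $m$ and $a$ are of order $L^{-4}$, $L^2$ and $L^4$.

One cycle occupies $-1\le s<2\pi P-1$ and lasts an integer number $P$ of periods $\mathsf T=2\pi/\omega$. The memory time equals $\tau_s$ except during the pulse

$$
[s_-,s_+]=[-\tfrac12,\,-\tfrac12+\tfrac1L],
$$

when it equals $\tau_e$. The pulse therefore lasts $\mathsf T/(2\pi L)$.

We write $Y=X-\bar X$ and $\mathbf u=(u,\sqrt\beta Z)$. The state at the start of a cycle is called *ready* if $|\mathbf u-\bar{\mathbf u}|\le R/4$. No condition is placed on the position.

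### 2.2 Quantities of interest

The information is carried by the period-averaged velocity $\mathsf v(t)=[x(t+\mathsf T)-x(t)]/\mathsf T$, whose nominal values are $\mathsf v_\pm=\pm\omega/2\pi$. We read it at the turning points $s_j=\varphi+(j+\frac12)\pi$ of $\bar X$:

$$
\mathsf v_j=\mathsf v_+\frac{Y(s_{j+2})-Y(s_j)}{2\pi}.\tag{4}
$$

After $M$ half-periods of settling, the bit $b_k$ of the $k$th cycle is 1 if $\mathsf v_M>0$ and 0 otherwise.

Let $\mathcal F_k$ be the complete history of the particle and the noise up to the start of that cycle, and put

$$
\Delta_k=\Pr(b_k=1\,|\,\mathcal F_k)-\tfrac12 .
$$

We call the sequence *$\varepsilon$-random* if $\langle\Delta_k^2\rangle\le\varepsilon^2$ for every $k$. The best guess of $b_k$ based on $\mathcal F_k$ then succeeds with probability $\frac12+\langle|\Delta_k|\rangle\le\frac12+\varepsilon$.

This property controls blocks of all lengths. The binary entropy of $p$ is at least $4p(1-p)$, and conditioning cannot increase entropy. The chain rule therefore gives, for the Shannon entropy of any $n$ consecutive bits,

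$$
H(n)/n\ge1-4\varepsilon^2.\tag{5}
$$

By Pinsker's inequality, the block is within total variation distance $\varepsilon\sqrt{2n}$ of $n$ fair coin tosses.

### 2.3 Methods of solution

Our analysis is entirely analytical. Until Theorem 2, $L$ is sufficiently large and the positive constants $c,C$ depend only on $\beta$.

We regard $\kappa\sin X(s)$ as an input to the linear part of Eq. (2) and split

$$
\mathbf u=\mathbf u^F+\mathbf u^\eta+\mathbf u^U,
$$

and likewise $X$ and $Z$. The first term is the deterministic response to the drive and the initial state. The second is the Gaussian response to the noise, and the third is the response to the potential. The last two start from zero.

*Storage.* The linear propagator is

$$
G(s)=e^{\mathsf Bs},\qquad\mathsf B=\frac1{\beta\mu}\begin{pmatrix}0&\sqrt\beta\\-\sqrt\beta&-1\end{pmatrix},\qquad\|G(s)\|\le\min(1,Ce^{-cs/\mu}).
$$

Noise acting for a time $s$ produces the covariance $\sigma^2[\mathbb 1-G(s)G(s)^T]$, where $\sigma^2=D/\mu$. Let $I(s)=\kappa\int_\ell^s\sin X$ be the impulse of the potential since some time $\ell$. Its contribution to $\mathbf u(s)$ is

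$$
\frac1\mu\int_\ell^sG(s-s')\mathbf e_1\,dI(s')=\frac1\mu\Big[\mathbf e_1I(s)+\int_\ell^sG(s-s')\mathsf B\mathbf e_1I(s')\,ds'\Big],\tag{6}
$$

with $\mathbf e_1=(1,0)$. This is bounded both by $C\kappa$ and by $C\sup|I|/\mu$. With $\mathbf q=(1,\sqrt\beta)$, Eq. (2) also gives the exact relation

$$
Q:=Y+\mu\,\mathbf q\cdot(\mathbf u-\bar{\mathbf u}),\qquad dQ=\kappa\sin X\,ds+\sqrt{2D}\,dW\quad\text{during storage}.\tag{7}
$$

*Pulse.* Consider any one of the three responses. Let $J(s)$ be the integral from $s_-$ of the external force acting on it, and let $\|\cdot\|$ be the supremum over the pulse. Then

$$
\begin{aligned}
u(s)&=u(s_-)+L^2\Big[J(s)+\int_{s_-}^sZ\Big],\\
\|Z-Z(s_-)\|&\le C\big(L^{-2}|\mathbf u(s_-)|+L^{-1}\|J\|+L^{-2}\sqrt D\,\|W-W(s_-)\|\big).
\end{aligned}\tag{8}
$$

The last term occurs only for the noise response. To obtain the inequality, note that the drift changes $Z$ by at most $L^{-3}(\|Z\|+\|u\|)$, while $\|u\|\le|u(s_-)|+L^2\|J\|+L\|Z\|$. In particular, the linear propagator over the pulse has norm at most $CL$.

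*Noise.* It follows that the root mean square of $\mathbf u^\eta$ is at most $CL\sigma$ on $[-1,1]$ and at most $C\sigma$ in the rest of the cycle. Divide the time after $s=1$ into cells $[\ell_j,\ell_{j+1}]$, with $\ell_0=1$ and $\ell_j=\varphi+j\pi$ for $j\ge1$. Cell $j$ contains the turning point $s_j$. Let $\mathcal G_j$ be the event that $|\mathbf u^\eta|\le L^3$ on $[-1,1]$ and $|\mathbf u^\eta|\le L^{3/2}$ on $[1,\ell_{j+1}]$. Then

$$
\Pr(\mathcal G_j\text{ fails})\le(j+2)e^{-1/D}.\tag{9}
$$

Indeed, on an interval of length $\mu$, Gronwall's inequality bounds $\sup|\mathbf u^\eta|$ by $C$ times the sum of its initial modulus and the maximum modulus of a Brownian motion with variance at most $C\sigma^2$. The threshold is exceeded with probability at most $Ce^{-cL/D}$. Each cell, and also $[-1,1]$, is covered by $O(L^2)$ such intervals.

*Oscillatory integrals.* On an interval where $X'\ne0$, integration by parts gives

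$$
\Big|\int e^{iX}ds\Big|\le\frac2{\min|X'|}+\int\frac{|X''|}{X'^2}\,ds.\tag{10}
$$

If $X'$ is monotone, the right-hand side is at most $3/\min|X'|$.

## 3 Results

Our main result is that the protocol of Sec. 2.1 both generates and stores random bits.

**Theorem 1.** *There are constants $C$ and $L_0$, depending only on $\beta$, with the following property. Assume Eq. (3) with $L\ge L_0$, let $1\le M\le2P-4$, and let the first cycle start in a ready state. Put*

$$
\varepsilon=C\,(0.95^M+M/L).\tag{11}
$$

*(i) The bit sequence is $\varepsilon$-random. In particular, Eq. (5) holds for every $n$.*

*(ii) In each cycle, all the readings $\mathsf v_j$ with $M\le j\le2P-4$ lie within $\mathsf v_+/5$ of one and the same value $\mathsf v_\pm$, except with probability at most*

$$
\varepsilon+4Pe^{-\Delta E/\theta},\qquad\Delta E=\frac{\omega}{2240\pi^2}.\tag{12}
$$

Any prescribed $\varepsilon$ is thus reached with $M=O(\ln(1/\varepsilon))$ and all sufficiently large $L$. For example, $M=\lceil20\ln L\rceil$ gives $\varepsilon=O(\ln L/L)$. At the same time $\Delta E/\theta=1/(560D)\ge\sqrt L/560$. The error and the pulse length in periods can therefore tend to zero while the storage time diverges.

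We first describe the bistable state, then the erasure, and then deduce the randomness and the stability of the bits. We may assume $M\le L$, since otherwise the claim is trivial.

During storage the particle sweeps rapidly over the potential and is affected by it mainly near the turning points. We describe these encounters by the phases

$$
\psi_j=Q(\ell_j)+\sqrt{2D}\,[W(s_j)-W(\ell_j)]+(-1)^j\pi/2
$$

and the increments $\zeta_j=\sqrt{2D}\,[W(s_{j+1})-W(s_j)]$. Each $\zeta_j$ is a centred Gaussian variable of variance $2\pi D$, independent of $\psi_0,\dots,\psi_j$. We also write

$$
\tilde\psi_j=Y(s_j)+(-1)^j\pi/2,\qquad\mathbf z=\mathbf u-\bar{\mathbf u}-\mathbf u^\eta,\qquad\delta=L^{-2}\ln L.
$$

**Lemma 1.** *Define $e_j$ by*

$$
\psi_{j+1}=\psi_j+\Gamma\sin\psi_j-(-1)^j\pi+\zeta_j+e_j.\tag{13}
$$

*If $\mathcal G_j$ occurs and $|\mathbf z(1)|\le1/\mu$, then*

$$
|e_j|+|\tilde\psi_j-\psi_j|\le C\big(\delta+\mu|\mathbf u^\eta(s_j)|\big).\tag{14}
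$$

*Proof.* We assume $|\mathbf z(\ell_j)|\le1/\mu$ and prove both Eq. (14) and $|\mathbf z(\ell_{j+1})|\le1/\mu$. The lemma then follows by induction.

In cell $j$ we have $\bar X=(-1)^jR\cos(s-s_j)$. By stationary phase, the integral of $e^{i\bar X}$ over the cell is $\sqrt{2\pi/R}\,e^{i(-1)^j(R-\pi/4)}+O(1/R)$. Our choice of $R$ and $\kappa$ gives

$$
\kappa\int_{\ell_j}^se^{i\bar X}=\Gamma e^{i(-1)^j\pi/2}\,\mathbb 1_{s>s_j}+E(s),\qquad|E(s)|\le C\min\Big(1,\frac1{\sqrt R\,|s-s_j|}\Big).
$$

The bound follows from Eq. (10), applied to $[\ell_j,s]$ for $s<s_j$ and to $[s,\ell_{j+1}]$ for $s>s_j$. The region $|s-s_j|\le R^{-1/2}$ is estimated by its length. In particular, $\int|E|\le C\mu\delta$.

Let $S=\sup|Y'|$ in the cell, and count the impulse from $\ell_j$. Integrating $\kappa e^{i\bar X}e^{iY}$ by parts and taking the imaginary part, we obtain

$$
I(s)=\Gamma\sin\tilde\psi_j\,\mathbb 1_{s>s_j}+\tilde I(s),\qquad|\tilde I(s)|\le|E(s)|+C\mu\delta S.
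$$

Eq. (6) now yields $S\le\sup|\mathbf z|+L^{3/2}\le C/\mu+C\delta S$, and hence $S\le C/\mu$. Therefore, for every $s$ in the cell,

$$
|\tilde I(\ell_{j+1})|\le C\delta,\qquad\Big|\int_{\ell_j}^sG(s-s')\mathsf B\mathbf e_1\tilde I(s')\,ds'\Big|\le C\delta.\tag{15}
$$

At $\ell_{j+1}$, the contributions to $\mathbf z$ from $\mathbf z(\ell_j)$ and from the step in $I$ are exponentially small. Eqs (6) and (15) thus give $|\mathbf z(\ell_{j+1})|\le C\delta/\mu\le1/\mu$.

Next, Eq. (7) implies

$$
\tilde\psi_j-\psi_j=I(s_j)-\mu\,\mathbf q\cdot(\mathbf z+\mathbf u^\eta)(s_j).
$$

When Eq. (6) is inserted, the term $I(s_j)$ cancels because $\mathbf q\cdot\mathbf e_1=1$. By Eq. (15), the remainder obeys the bound in Eq. (14). Finally, Eq. (7) gives

$$
e_j=I(\ell_{j+1})-\Gamma\sin\psi_j=\Gamma(\sin\tilde\psi_j-\sin\psi_j)+\tilde I(\ell_{j+1}),
$$

which obeys the same bound. ∎

Modulo $2\pi$, Eq. (13) is a perturbation of the circle map

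$$
f(\psi)=\psi+\pi+\Gamma\sin\psi.
$$

This map is odd modulo $2\pi$. The value of $\Gamma$ makes its fixed points $\pm\psi_*$ superstable, where $\psi_*=\pi-\arctan\pi\approx1.879$. At these points $\Gamma\sin\psi=\pm\pi$, so the particle advances by half a spatial period at every turning point. They represent the running states $\mathsf v_\pm$. Near $\psi_*$,

$$
f(\psi_*+d)=\psi_*+2\pi+g(d),\qquad g(d)=d-\sin d-\pi(1-\cos d).
$$

The function $\hat g(d)=d-\sin d+\pi(1-\cos d)$ is increasing and convex on $[0,0.6]$, and

$$
|g(d)|\le\hat g(|d|),\qquad\hat g(0.6)<0.585,\qquad\hat g(1/3)<0.18.\tag{16}
$$

We now show that these two states quickly capture a uniformly distributed phase.

**Lemma 2.** *Let $\hat\psi_{j+1}=f(\hat\psi_j)+\zeta_j$, with $\hat\psi_0$ uniform on the circle and independent of the noise. For either sign, $\hat\psi_M$ lies within $0.3$ of $\pm\psi_*$ with probability at least $\frac12-C\,0.95^M-C/L$.*

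*Proof.* The two probabilities are equal by symmetry, so we bound the probability that neither event occurs. We discard the paths with $|\zeta_j|>0.005$ for some $j<M$. Their probability is at most $Me^{-c/D}\le C/L$.

Within distance $0.6$ of a fixed point, Eq. (16) and convexity give $|d_{j+1}|\le0.975|d_j|+0.005$. A path that enters this region stays there, and from 60 steps later onwards it satisfies $|d|\le0.3$. It remains to estimate how long a path can stay in the complementary arcs

$$
\mathcal P=\{|\psi|\le\psi_*-0.6\},\qquad\mathcal Q=\{|\psi-\pi|\le\pi-\psi_*-0.6\}.
$$

Put $y(\psi)=\psi+\Gamma\sin\psi$. Its derivative is even and decreases on $[0,\pi]$. Evaluation at the endpoints gives

$$
y'\ge1.94,\quad|y|\le4.44\quad\text{on }\mathcal P;\qquad y'\le-1.59,\quad|y-\pi|\le1.37\quad\text{on }\mathcal Q.
$$

Define the weight $\chi=1$ on $\mathcal P$, $\chi=1/4$ on $\mathcal Q$, and $\chi=0$ elsewhere. We claim that, for $\xi\in\mathcal P\cup\mathcal Q$ and $|\zeta|\le0.005$,

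$$
\sum_{f(\psi)=\xi-\zeta}\frac{\chi(\psi)}{|f'(\psi)|}\le0.95\,\chi(\xi).\tag{17}
$$

If $\xi\in\mathcal Q$, then $y(\psi)$ must be within $0.668$ of $2\pi\mathbb Z$. There is no such preimage in $\mathcal Q$ and only one in $\mathcal P$. It has $|\psi|<0.16$, and hence $y'>4.25$. Since $1/4.25<0.95/4$, the claim holds.

If $\xi\in\mathcal P$, there is at most one preimage in $\mathcal Q$, contributing less than $0.158$. There are at most two in $\mathcal P$, and a single one contributes at most $1/1.94$. If there are two, their values of $|y|$ add up to $2\pi$. When both have $|\psi|\le1$, they contribute at most $2/2.78<0.72$. Otherwise one has $|y|>3.77$, so the other has $|y|<2.52$, $|\psi|<0.62$ and $y'>3.68$. They then contribute at most $1/1.94+1/3.68<0.788$. In all cases the total is below $0.95$, which proves Eq. (17).

By induction, the paths that have not been discarded and have stayed in $\mathcal P\cup\mathcal Q$ up to step $j$ have density at most $(2/\pi)\,0.95^j\chi$. Integrating at $j=M-60$ completes the proof. For $M<60$ the claim holds by the choice of $C$. ∎

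Let us turn to erasure. The pulse is placed where the particle is fast and the drive is increasing. The particle then does not stop during the pulse, and the potential has almost no effect on it.

**Lemma 3.** *Fix a ready initial state. There is a Gaussian variable $\psi^G$ of variance at least $\sqrt L/2$ such that, on $\mathcal G_0$,*

$$
|\psi_0-\psi^G|\le CL^{-2},\qquad|\mathbf z(1)|\le1/\mu.
$$

*Proof.* On $[-1,1]$ we have $\bar u\ge R/2$. We estimate the effect of the potential in three stages, working on $\mathcal G_0$.

*Before the pulse.* Readiness and Eq. (6) give $u\ge R/2-R/4-CL^4\ge R/5$. Moreover,

$$
u'=\bar u'+(Z-\bar Z+\kappa\sin X)/\mu.\tag{18}
$$

Thus $|u'|\le R+C\mu^{-1}(Re^{-c(s+1)/\mu}+L^4)$ and $\int|u'|\le CR$. By Eq. (10), the impulse is at most $C\kappa/R\le CL^{-4}$ throughout this stage. Eqs (6) and (7) give $|\mathbf u^U(s_-)|\le CL^{-2}$ and $|Q^U(s_-)|\le CL^{-4}$, where $Q^U=X^U+\mu\,\mathbf q\cdot\mathbf u^U$.

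*During the pulse.* Eq. (8) gives $\|Z^F\|\le CR$ and $\|u^F\|\le CRL$, so $|(Z^F)'|\le CR/L$. Since $\sin\frac12>0.47$, the function $Z^F+A\cos s$ increases at a rate of at least $0.4R$. At $s_-$ it equals $\mu\bar u'(s_-)$ up to an exponentially small term. Hence

$$
Z^F+A\cos s\ge0.4R(\mu+s-s_-)\ge0.4L^6.
$$

The remaining forces are much smaller. We have $|Z^\eta|\le CL^3$ and $\kappa\le CL^4$, and Eq. (8) with the trivial bound $\|J\|\le\kappa/L$ gives $|Z^U|\le CL^2$. Therefore $u$ is increasing.

Eq. (10) now improves the bound on the impulse of the potential to $\|J\|\le CL^{-4}$. Eq. (8) then gives $\|Z^U\|\le CL^{-2}$ and $\|u^U\|\le CL^{-1}$, so that

$$
|Q^U(s_+)|\le CL^{-2}.\tag{19}
$$

Integrating the lower bound on the force, we also find $u-\bar u\ge R/6$ at $s_+$, whereas $|Z-\bar Z|\le CR/L$ there.

*After the pulse.* Write $\mathbf u=\bar{\mathbf u}+\mathbf t+O(L^4)$, with the free transient $\mathbf t(s)=G(s-s_+)(\mathbf u-\bar{\mathbf u})(s_+)$. It starts in the cone $|t_2|\le t_1$. The ratio $\lambda=t_2/t_1$ obeys

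$$
\beta\mu\lambda'=-\sqrt\beta\,(1+\lambda^2)-\lambda.
$$

The right-hand side is negative at $\lambda=1$, and nonnegative at $\lambda=-1$ because $\beta\le1/4$. The cone is therefore invariant. It follows that $u\ge R/3+t_1$ and, by Eq. (18), $|u'|\le Cu/\mu$.

Eq. (10) bounds the impulse throughout $[s_+,1]$ by $C\kappa/(\mu R)\le CL^{-2}$. Consequently $|Q^U(1)|\le CL^{-2}$ and $|\mathbf u^U(1)|\le C$. The difference $(\mathbf u^F-\bar{\mathbf u})(1)$ is exponentially small, so $|\mathbf z(1)|\le C\le1/\mu$.

*The Gaussian part.* We no longer restrict to $\mathcal G_0$. The variable $\psi^G=\psi_0-Q^U(1)$ is an affine functional of $W$ and is therefore Gaussian. In root mean square, Eq. (8) shows that $Z^\eta$ stays within $O(\sigma/L^2)$ of $Z^\eta(s_-)$ during the pulse. Integrating twice and using $(s_+-s_-)^2=\mu$, we get

$$
Q^\eta(s_+)=\tfrac12Z^\eta(s_-)+O(\sigma/L),
$$

where $Q^\eta=X^\eta+\mu\,\mathbf q\cdot\mathbf u^\eta$. The error includes $Q^\eta(s_-)$, $u^\eta(s_-)/L$ and $\mu\mathbf u^\eta(s_\pm)$.

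The variance of $Z^\eta(s_-)$ is $(1-o(1))\sigma^2/\beta$. Hence that of $Q^\eta(s_+)$ is at least $\sigma^2/2\ge\sqrt L/2$. By Eq. (7), the later noise adds an independent term to $\psi^G$. ∎

We can now quantify the randomness and the stability of the output.

*Proof of Theorem 1.* Fix a ready state. Let $h$ be a Lipschitz function on the circle, with values in $[0,1]$, that equals 1 within $0.3$ of $\psi_*$ and vanishes beyond distance $1/3$. Define

$$
h_M=h,\qquad h_j(\psi)=\langle h_{j+1}(f(\psi)+\zeta_j)\rangle.
$$

The derivative of the density of $\zeta_j$ has $L^1$ norm $O(D^{-1/2})$. All the $h_j$ are therefore Lipschitz with one constant $C/\sqrt D$, independent of $M$. Because $\zeta_j$ is independent of $\psi_j$,

$$
\langle h_{j+1}(\psi_{j+1})-h_j(\psi_j)\rangle=\langle h_{j+1}(f(\psi_j)+\zeta_j+e_j)-h_{j+1}(f(\psi_j)+\zeta_j)\rangle.
$$

By Lemmas 1 and 3 and Eq. (9), the modulus of this expression is at most

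$$
CD^{-1/2}(\delta+\mu\sigma)+(j+2)e^{-1/D}\le C/L.
$$

Lemma 3 likewise lets us replace $\psi_0$ by $\psi^G$ in $\langle h_0(\psi_0)\rangle$ at a cost of $C/L$. The $k$th Fourier coefficient of the law of $\psi^G$ modulo $2\pi$ has modulus at most $e^{-k^2\sqrt L/4}$. Its density is thus uniform up to $Ce^{-\sqrt L/4}$. Summing the errors gives $|\langle h(\psi_M)\rangle-\langle h(\hat\psi_M)\rangle|\le CM/L$.

The same argument applies to $-\psi_*$. Lemma 2 now yields, for each sign,

$$
\Pr\big(\operatorname{dist}(\psi_M,\pm\psi_*)\le\tfrac13\big)\ge\tfrac12-C(0.95^M+M/L).\tag{20}
$$

Next we consider stability. On $\mathcal G_j$, Eq. (14) gives $|e_j|\le CL^{-1/2}\le0.002$. Suppose that $\psi_j=\psi_*+d_j$ modulo $2\pi$, with $|d_j|\le1/3$, and that $|\zeta_j|\le0.15$. By Eq. (16),

$$
|d_{j+1}|=|g(d_j)+\zeta_j+e_j|\le0.332<1/3.
$$

While these conditions hold, Eq. (13) gives $\psi_{j+2}-\psi_j=2\pi+d_{j+2}-d_j$ on the real line. By Eqs (4) and (14),

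$$
|\mathsf v_j/\mathsf v_+-1|\le\frac1{3\pi}+CL^{-1/2}<\frac15.
$$

The mirror statement holds near $-\psi_*$. Furthermore,

$$
\Pr(|\zeta_j|>0.15)\le e^{-0.0225/(4\pi D)}\le e^{-1/(560D)}=e^{-\Delta E/\theta}.
$$

Applied to the single reading $\mathsf v_M$, these estimates show that each bit value has a probability obeying the lower bound of Eq. (20), with a larger $C$. Hence $|\Delta_k|\le C(0.95^M+M/L)$ whenever the cycle starts in a ready state. A union bound over at most $2P$ increments, together with Eq. (9) for $\mathcal G_{2P-2}$, gives Eq. (12) for such a cycle.

It remains to check readiness in later cycles. Apply the decomposition of Sec. 2.3 from the start of the first cycle. Each pulse amplifies $\mathbf u-\bar{\mathbf u}$ by at most $CL$, and the drive and the potential add terms bounded by a power of $L$. The following storage interval multiplies all of these by $Ce^{-c/\mu}$. At the start of every later cycle, therefore, $|\mathbf u^F-\bar{\mathbf u}|=o(1)$ and $|\mathbf u^U|\le C\kappa$, while $\mathbf u^\eta$ is Gaussian with root mean square at most $C\sigma$. The state fails to be ready with probability at most $e^{-L}$, uniformly in $k$. Enlarging $C$ proves both claims. ∎

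The effect does not depend on keeping $Z$ continuous. One may instead keep $r=\sqrt{\rho/\mu}\,Z$ continuous, so that the thermal force takes its equilibrium variance immediately after each switch. Theorem 1 then holds for $D\ge1/L$ with a pulse of width $w=L^{-1/4}$, and only the estimates within the pulse change.

To see this, put $\mathbf u=(u,r)$ and $\nu=(\mu\rho)^{-1/2}\le1$. The linear drift during the pulse is $(\nu r,-\nu u-r/\rho)$. Its propagator is a contraction, and the noise covariance stays below $\sigma^2\mathbb 1$. On $\mathcal G_0$ we have $|\mathbf u|\le CRw/\mu$ and hence $|r|\le CRw^2/\mu$, so that $u'\ge R/(2\mu)$. This gives monotonicity and the cone condition. Eq. (10) and integration by parts then give $|\mathbf u^U|\le CL^{-2}$ and Eq. (19). Finally, $Q^\eta(s_+)=w\,u^\eta(s_-)+o(w\sigma)$ in root mean square, and its variance is at least $w^2\sigma^2/2\ge\sqrt L/2$.

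Finally, we drop the scaling of Eq. (3) and return to the protocol of Ref. [8], with $Z$ continuous. A cycle now consists of $N$ periods at $\tau_e$ followed by $N'\ge1$ periods at $\tau_s$. All switches occur at a drive phase $\alpha$, and the bit is given by the sign of $\mathsf v$ over the last period. The reflection symmetry of Eq. (2) includes a shift by half a period, which changes $\alpha$. It therefore does not by itself make the bits fair at a given $\alpha$.

**Theorem 2.** *Fix any positive $m,a,\omega,\theta,\tau_s,\tau_e$, any $N'$ and any initial state. There is a continuous function $p$ with $p(\alpha+\pi)=1-p(\alpha)$ such that, for each $\alpha$,*

$$
\big\langle[\Pr(b_k=1\,|\,\mathcal F_k)-p(\alpha)]^2\big\rangle^{1/2}\le Ce^{-cN},\tag{21}
$$

*with $c,C>0$ independent of $k$ and $N$. In particular, there is a phase $\alpha_*$, independent of $N$, at which the sequence is $Ce^{-cN}$-random.*

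*Proof.* We use the following form of Harris' theorem [15, 16]. Let a Markov kernel $\mathcal K$ satisfy $\mathcal KV\le qV+C$ for some $V\ge0$ and $q<1$. Suppose that, on each sublevel set of $V$, the total variation distance between any two transition laws is bounded away from 1. Then there is a unique invariant law, and the $N$-step law from any state is within $C(1+V)e^{-cN}$ of it.

Let $\mathcal K$ describe one period at $\tau_e$ starting at phase $\alpha$, with $X$ taken modulo $2\pi$. Set $V=(u^2+\rho Z^2/\mu)^{1/2}$. The unforced linear flow satisfies $(V^2)'=-2Z^2/\mu$, and $Z$ vanishes identically only on the zero solution. This flow thus contracts $V$ strictly over a period. The bounded forces and the noise add a bounded mean, which gives the drift condition.

For the overlap condition, eliminate $Z$ from Eq. (2):

$$
\mu\rho X'''+\mu X''+X'=(1+\rho\,\partial_s)(\kappa\sin X+A\cos s)+\sqrt{2D}\,W'.\tag{22}
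$$

At a given time, $(X,X',X'')$ determines $(X,u,Z)$ and conversely. Take two states in a sublevel set, and let $X$ start from the first. Choose a polynomial $\Pi$ of degree at most five such that $X+\Pi$ starts from the second, while $\Pi,\Pi',\Pi''$ vanish after one period. Then $X+\Pi$ solves Eq. (22) with $W'$ replaced by $W'+\vartheta$, where

$$
\sqrt{2D}\,\vartheta=\mu\rho\Pi'''+\mu\Pi''+\Pi'-\kappa(1+\rho\,\partial_s)[\sin(X+\Pi)-\sin X].
$$

The shift is adapted and $|\vartheta|\le C(1+|u|)$. By Girsanov's theorem, the law of the shifted noise has relative entropy at most $\frac12\langle\int\vartheta^2\rangle\le C$ with respect to Wiener measure [17]. Since the two paths end in the same state, the same bound holds between the two transition laws. The Bretagnolle–Huber inequality [18] then bounds their total variation distance by $1-\frac12e^{-C}$.

Harris' theorem gives an invariant law $\varpi_\alpha$. Let $p(\alpha)$ be the probability of reading 1 when storage starts from this law. For large $N$, the linear propagator of $(u,Z)$ over a full cycle has norm at most $1/2$, and the forced response has a second moment bounded uniformly in $N$. Thus $\langle V^2\rangle$ at the start of a cycle is bounded uniformly in $k$ and $N$. This proves Eq. (21), with small $N$ absorbed into $C$.

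The displacement over the last period vanishes with probability zero. Indeed, the potential term in Eq. (22) is itself a shift of the noise with finite relative entropy. Given the state at the start of that period, the law of the displacement is therefore absolutely continuous with respect to a nondegenerate Gaussian.

By uniqueness, the laws $\varpi_\alpha$ are the marginals of one periodic process at $\tau_e$. Switch this process at two nearby times, using the same noise. By Gronwall's inequality, the two readings converge to each other in probability as the switching times merge. Since a reading is almost surely nonzero, $p$ is continuous.

Lastly, changing the signs of $X,u,Z,W$ and shifting $s$ by $\pi$ preserves Eq. (2) at constant memory time. This transformation maps $\varpi_\alpha$ to $\varpi_{\alpha+\pi}$ and reverses the reading. Hence $p(\alpha+\pi)=1-p(\alpha)$, and the intermediate value theorem gives a phase with $p(\alpha_*)=1/2$. ∎

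Theorem 2 covers the values $m=1$, $a=8$, $\omega=5$, $\theta=10^{-4}$, $\tau_s=0.01$ and $\tau_e=0.1$ of Ref. [8]. At the phase $\alpha_*$, Eq. (5) gives $H(n)/n\ge1-Ce^{-2cN}$ for all $n$ simultaneously. At any phase with $p(\alpha)\ne1/2$, a bias persists however long the erasure lasts.

## 4 Conclusions

We have proved that the memory time of a thermal bath, used as the only control, suffices to generate and store bits of arbitrarily high quality. The previous evidence concerned simulated blocks of at most eight bits after at least five periods of erasure. Theorem 1 covers blocks of every length and an observer who knows the microscopic state before each cycle. It uses a pulse lasting a vanishing fraction of one period, followed by a logarithmic settling time, and it bounds the storage error explicitly. Theorem 2 extends the guarantee of randomness to all parameter values, given a suitable switching phase and a long enough erasure.

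Theorem 1 is asymptotic. We have not computed $L_0$, the drive is strong, and its amplitude must be tuned. Durations are counted in drive periods, which grow with $L$ in the units of Eq. (1), although they shrink relative to the free diffusion time $1/\theta$. Our lower bound on the barrier is smaller than the value $0.0177$ fitted in Ref. [8] at different parameters, and it is the ratio $\Delta E/\theta$ that diverges. Theorem 2 gives no numerical mixing rate and does not establish bistability. Whether a single short pulse is effective at moderate driving remains open.
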